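\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\vf}{\varphi}
\newcommand{\pone}{\mathbb{P}^{1}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Landen transformations and Riemann sums]
{The rational Landen transformations as Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an angular coordinate, the iterates of the rational Landen
transformation are Riemann sums. The convergence theorem of Hubbard and
Moll then follows from uniform continuity.
\end{abstract}

\maketitle

\section{Introduction}

A Landen transformation changes the parameters of an integral without
changing its value. The model, which goes back to Landen and Gauss,
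replaces $a$ and $b$ in
\[
\int_0^{\pi/2}\frac{d\theta}{\sqrt{a^2\cos^2\theta+b^2\sin^2\theta}}
\]
by their arithmetic and geometric means. Under iteration the integrand
tends to a constant, from which the integral can be read off.

Boros and Moll found transformations of this kind for even rational
integrands, first in degree six \cite{bm1} and then in every degree
\cite{bm2}. Hubbard and Moll \cite{hm} recognized them, up to
normalization, as the direct image $T_*$ of $1$-forms under
\[
T(z)=\frac{z^2-1}{2z}.
\]
(They call this map $\pi$.) Their principal result is the following.

\begin{Thm}[Hubbard--Moll]\label{hmthm}
Suppose that the $1$-form $\vf$ is holomorphic on a neighborhood $U$ of the
circle $\Rbar=\mathbb{R}\cup\{\infty\}$ in $\pone$. Then
\begin{equation}\label{limit}
(T_*)^n\vf\longrightarrow L\,\frac{dz}{1+z^2},
\qquad\text{where}\quad L=\frac1\pi\int_{-\infty}^{\infty}\vf,
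\end{equation}
uniformly on compact subsets of $U\setminus\{\pm i\}$.
\end{Thm}

The omission of $\pm i$ is tacit in \cite{hm}, where the proof takes place
on annuli avoiding these points. Example 1 below shows that it is necessary.

The proof in \cite{hm} conjugates $T$ to $z^2$, expands $\vf$ in a Laurent
series, computes the direct image of each monomial, and estimates the
surviving terms in a weighted $\ell^1$ norm. The later accounts
\cite{mm,survey} rely on that argument, and I know of no other published
proof in this generality. The dynamical proof in \cite{cm} is limited to
degree six.

The purpose of this note is to show that the series, the computation on
monomials and the norm can all be dropped. With $z=-\cot\theta$, the sum
that \emph{defines} $(T_*)^n\vf$ is a Riemann sum for $L$. The resulting
proof consists of Lemma \ref{sum} and Theorem \ref{main}. It uses no Cauchy
theory, and needs neither the invariance of the integral nor the behavior
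of direct images at critical values. The remainder of the note is not used
in that proof. It covers the two further assertions on convergence in
\cite{hm}: the doubly exponential rate (Proposition \ref{rate}) and the
convergence of the normalized coefficients (Theorem \ref{coeff}).

The ingredients are known. The cotangent substitution is the logarithmic
form of the conjugacy in \cite{hm}. Manna and Moll \cite{mm} use it,
together with an average over translates, to derive formulas for the
coefficients. Averages over roots of unity equivalent to \eqref{gn} are
studied algebraically in \cite{jks}. That the iterates of the transfer
operator of $x\mapsto 2x \bmod 1$ are Riemann sums is a classical remark in
ergodic theory; see \cite[Chapter 1]{lm}. The observation made here is that
this remark, with the nodes allowed to leave the real axis, proves all of
Theorem \ref{hmthm}.

\section{Direct images of 1-forms}

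Only the definition is needed. Let $G$ be a nonconstant rational map and
$\vf$ a holomorphic $1$-form on an open set $U\subset\pone$. Near a regular
value of $G$ whose preimages all lie in $U$, one sets
\begin{equation}\label{def}
G_*\vf=\sum_\sigma\sigma^*\vf,
\end{equation}
where $\sigma$ runs over the local inverses of $G$. The local inverses of a
composition are the compositions of local inverses, so
$(G\circ H)_*=G_*H_*$. In particular $(T_*)^n=(T^n)_*$, where $T^n$ is the
$n$th iterate of $T$.

\section{The branched cover in an angular coordinate}

Put
\[
z=-\cot\theta,\qquad\text{that is,}\qquad \frac{z-i}{z+i}=e^{2i\theta}.
\]
This identifies the cylinder $\mathbb{C}/\pi\mathbb{Z}$ with
$\Omega=\pone\setminus\{\pm i\}$. As $\theta$ goes from $0$ to $\pi$, the
point $z$ runs along the real line from $-\infty$ to $\infty$. Moreover
\[
\frac{dz}{1+z^2}=d\theta
\qquad\text{and}\qquad
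T(-\cot\theta)=-\cot 2\theta .
\]
Thus $T$, which fixes $\pm i$, acts on $\Omega$ by doubling $\theta$.

Let $\vf$ be as in Theorem \ref{hmthm} and write $\vf=g(\theta)\,d\theta$.
The function $g$ has period $\pi$. Since $\Rbar$ is compact, $g$ is
holomorphic on a neighborhood of a closed strip $S=\{|\im\theta|\le a\}$
with $a>0$. The constant in \eqref{limit} is the mean value
\[
L=\frac1\pi\int_0^\pi g(t)\,dt .
\]

\begin{Lem}\label{sum}
Let $N=2^n$. For $|\im\theta|<Na$ the form $(T_*)^n\vf$ is defined and
holomorphic, and it equals $g_n(\theta)\,d\theta$, where
\begin{equation}\label{gn}
g_n(\theta)=\frac1N\sum_{j=0}^{N-1}g\Big(\frac{\theta+j\pi}{N}\Big).
\end{equation}
\end{Lem}

\begin{proof}
The map $T^n$ is $\theta\mapsto N\theta$ on $\mathbb{C}/\pi\mathbb{Z}$. Its
local inverses are $\theta\mapsto(\theta+j\pi)/N$ for $0\le j<N$. They have
derivative $1/N$, and their values lie in $S$ when $|\im\theta|<Na$. Now
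apply \eqref{def}.
\end{proof}

\noindent
{\bf Example 1}. For $c>0$ let $\vf_c=c\,dz/(z^2+c^2)$. Summing over the
two preimages $z$ and $-1/z$ of $T(z)$ gives $T_*\vf_c=\vf_{(c+1/c)/2}$.
Hence $(T_*)^n\vf_2$ has poles at $\pm ic_n$, where $c_n$ decreases
strictly to $1$. So the convergence in \eqref{limit} cannot be uniform near
$\pm i$, although $\vf_2$ is holomorphic there.

\section{The convergence of $(T_*)^n\vf$}

The next statement contains Theorem \ref{hmthm}. The compact set is not
required to lie in $U$.

\begin{Thm}\label{main}
Let $\vf$ be holomorphic near $\Rbar$ and let $K\subset\Omega$ be compact.
Then $(T_*)^n\vf$ is holomorphic near $K$ for all large $n$, and it
converges to $L\,dz/(1+z^2)$ uniformly on $K$.
\end{Thm}

\begin{proof}
Choose $B$ so that every point of $K$ has a coordinate $\theta$ with
$|\theta|\le B$. As soon as $Na>B$, Lemma \ref{sum} applies and gives
\[
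g_n(\theta)-L=\frac1\pi\sum_{j=0}^{N-1}\int_{j\pi/N}^{(j+1)\pi/N}
\Big[g\Big(\frac{\theta+j\pi}{N}\Big)-g(t)\Big]\,dt .
\]
In each bracket the two arguments of $g$ lie in $S$ and are at most
$(B+\pi)/N$ apart. Being continuous and periodic, $g$ is uniformly
continuous on $S$. So, given $\varepsilon>0$, for large $n$ every bracket
has modulus at most $\varepsilon$, and then $|g_n(\theta)-L|\le\varepsilon$
for all $|\theta|\le B$.
\end{proof}

\noindent
{\bf Note}. With $N=m^n$, the same proof applies to the transformations of
order $m\ge2$ in \cite{mm}, which come from
$\cot\theta\mapsto\cot m\theta$. For convergence on $\Rbar$ alone, it is
enough that $g$ be continuous and periodic on the real line.

\medskip

Holomorphy matters for the speed of convergence. The following is the
standard residue estimate for the trapezoidal rule \cite[Section 3]{tw},
with shifted nodes.

\begin{Prop}\label{rate}
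If $|g|\le M$ on $S$ and $y=2^na-|\im\theta|>0$, then
\[
|g_n(\theta)-L|\le\frac{2M}{e^{2y}-1}.
\]
\end{Prop}

\begin{proof}
The sum \eqref{gn} is the sum of the residues of $g(t)\cot(Nt-\theta)\,dt$
on the cylinder $S/\pi\mathbb{Z}$, so
\[
g_n(\theta)=\frac1{2\pi i}
\Big(\int_{-ia}^{\pi-ia}-\int_{ia}^{\pi+ia}\Big)\,g(t)\cot(Nt-\theta)\,dt .
\]
The cotangent is odd and $\cot u=i+2i/(e^{2iu}-1)$. Hence
$\cot(Nt-\theta)$ is within $2/(e^{2y}-1)$ of $i$ on the lower path, and of
$-i$ on the upper path. Replacing it by these constants changes the right
side by at most $2M/(e^{2y}-1)$. The result is $L$, because by Cauchy's
theorem $g$ has integral $\pi L$ along either path.
\end{proof}

On compact subsets of $\Omega$ the error is therefore $O(R^{-2^n})$ with
$R=e^{2a}$. This is the rate obtained in \cite{hm}.

\section{The normalized integrands}

In \cite{bm1,bm2,hm} the variable is rescaled after each step, to keep the
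first and last coefficients of the denominator equal to $1$. The rescaling
does not commute with $T$, so the convergence of the coefficients announced
in the introduction of \cite{hm} calls for a separate argument. One is
included here for completeness.

Let $\vf=(P/Q)\,dz$, where
\[
P=b_0z^{2p-2}+\dots+b_{p-1},\qquad
Q=z^{2p}+a_1z^{2p-2}+\dots+a_{p-1}z^2+1
\]
are real even polynomials and $Q(1)\ne0$. The normalized step is the direct
image under
\[
w=G(z)=\frac2q\,T(z)=\frac{z-z^{-1}}{q},\qquad q=|Q(1)|^{1/p}.
\]
Summing over the preimages $z$ and $-1/z$ gives $G_*\vf=(P^+/Q^+)\,dw$,
with
\begin{equation}\label{plus}
\begin{aligned}
Q^+(w)&=\frac{Q(z)Q(1/z)}{Q(1)^2},\\
P^+(w)&=\frac{q}{Q(1)^2}\cdot
\frac{zP(z)Q(1/z)+z^{-1}P(1/z)Q(z)}{z+z^{-1}}.
\end{aligned}
\end{equation}
The last numerator is a combination of the $z^k+z^{-k}$ with $k$ odd and
$1\le k\le 2p-1$. So $P^+$ is a polynomial of degree at most $p-1$ in
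$z^2+z^{-2}=q^2w^2+2$. Write $Q=\prod_{j=1}^p(z^2-z_j^2)$. From
\[
(z^2-z_j^2)(z^{-2}-z_j^2)=-z_j^2\,q^2\big(w^2-G(z_j)^2\big)
\]
and $\prod(-z_j^2)=1$ one gets
\begin{equation}\label{roots}
Q^+(w)=\prod_{j=1}^p\big(w^2-G(z_j)^2\big).
\end{equation}
Setting $z=1$ in \eqref{plus} gives $Q^+(0)=1$. Thus $(P^+,Q^+)$ has the
same shape as $(P,Q)$. Denote the iterates by $(P_n,Q_n)$; the iteration
continues as long as $Q_n(1)\neq0$.

\begin{Thm}\label{coeff}
If $Q$ has no real zero, then all the iterates exist and, coefficient by
coefficient,
\[
Q_n\to(1+z^2)^p,\qquad P_n\to L\,(1+z^2)^{p-1},\qquad
L=\frac2\pi\int_0^\infty\frac{P}{Q}\,dz .
\]
If $Q$ has a real zero, then $Q_n$ does not tend to $(1+z^2)^p$.
\end{Thm}

For coprime $P$ and $Q$, convergence to such a limit is therefore
equivalent to the convergence of the integral.

\begin{proof}
Each map $G$ preserves $\Rbar$, the upper half-plane $\mathbb{H}$ and the
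lower half-plane. By \eqref{roots}, $Q_n$ has a real zero if and only if
$Q$ does. This gives the existence of the iterates. It also gives the last
assertion, since monic polynomials of degree $2p$ close to $(1+z^2)^p$ have
no real zero.

Suppose now that $Q$ has no real zero, and let $H_n$ be the composition of
the first $n$ maps $G$. Choose a closed disc $D\subset\mathbb{H}$ whose
interior contains the zeros of $Q$ in $\mathbb{H}$. Let $d_n$ be the
diameter of $H_n(D)$ in the hyperbolic metric $|dz|/\im z$.

The zeros of $Q_n$ in $\mathbb{H}$ lie in $H_n(D)$. They are symmetric
about the imaginary axis, and the product of their moduli is $1$. Any
hyperbolic disc containing them is convex, so for each such zero $u$ it
contains the midpoint $i|u|$ of $u$ and $-\bar u$, and therefore it
contains $i$. Apply this to the closed disc of radius $d_n$ about an
arbitrary point of $H_n(D)$. It follows that $H_n(D)$ lies in the closed
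disc of radius $d_n$ about $i$.

In the coordinate $\zeta=(z-i)/(z+i)$ the map $T$ is $\zeta\mapsto\zeta^2$.
So it multiplies the hyperbolic length element by
$2|\zeta|/(1+|\zeta|^2)=\tanh\dist(z,i)$, which is at most $\tanh d_n$ on
the disc just found. That disc is convex and dilations are isometries, so
\[
d_{n+1}\le d_n\tanh d_n .
\]
Hence $d_n\to0$. Thus $H_n\to i$ uniformly on $D$, and $Q_n\to(1+z^2)^p$.
Since $H_n$ is odd, $H_n\to-i$ uniformly on $-D$.

Finally let $w$ be real. The solutions of $H_n(z)=w$ are real, and they are
simple because each $G$ has only the critical points $\pm i$. By
\eqref{def}, $P_n(w)/Q_n(w)$ is the sum of the residues of $\vf/(H_n-w)$ at
these solutions. This form has no other poles in $\pone$ outside $\pm D$.
The counterclockwise integrals of $\vf$ around $\pm D$ are $\pm\pi L$, so
\[
\frac{P_n(w)}{Q_n(w)}
=\frac1{2\pi i}\int_{\partial D+\partial(-D)}\frac{\vf}{w-H_n}
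\longrightarrow
\frac{L}{2i}\Big(\frac1{w-i}-\frac1{w+i}\Big)=\frac{L}{1+w^2}.
\]
Therefore $P_n(w)\to L(1+w^2)^{p-1}$ for every real $w$. Interpolation at
$2p-1$ points gives the convergence of the coefficients.
\end{proof}

\noindent
{\bf Example 2}. For $p=3$, formula \eqref{plus} yields
\[
a_1^+=\frac{a_1+a_2+6}{(a_1+a_2+2)^{2/3}},\qquad
a_2^+=\frac{a_1a_2+5a_1+5a_2+9}{(a_1+a_2+2)^{4/3}}.
\]
This is the transformation of \cite{bm1}, where the new coefficients of
both $P^+$ and $Q^+$ are listed in reverse order. Reversing both lists
affects neither the next step \eqref{plus} nor the limit, so Theorem
\ref{coeff} holds with either convention.

\begin{thebibliography}{9}

\bibitem{bm1}
G. Boros and V. Moll,
\emph{A rational Landen transformation. The case of degree six},
Contemp. Math. \textbf{251} (2000), 83--91.

\bibitem{bm2}
G. Boros and V. Moll,
\emph{Landen transformations and the integration of rational functions},
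Math. Comp. \textbf{71} (2002), 649--668; arXiv:0707.3910.

\bibitem{cm}
M. Chamberland and V. Moll,
\emph{Dynamics of the degree six Landen transformation},
Discrete Contin. Dyn. Syst. \textbf{15} (2006), 905--919.

\bibitem{hm}
J. Hubbard and V. Moll,
\emph{A geometric view of rational Landen transformations},
Bull. London Math. Soc. \textbf{35} (2003), 293--301; arXiv:math/0308233.

\bibitem{jks}
M. Joyce, S. Kawaguchi and J. H. Silverman,
\emph{Landen transforms as families of (commuting) rational self-maps of
projective space},
Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{9} (2014), 547--584;
arXiv:1308.5355.

\bibitem{lm}
A. Lasota and M. C. Mackey,
\emph{Chaos, Fractals, and Noise}, 2nd ed., Springer, 1994.

\bibitem{mm}
D. Manna and V. Moll,
\emph{Rational Landen transformations on $\mathbb{R}$},
Math. Comp. \textbf{76} (2007), 2023--2043; arXiv:0707.3862.

\bibitem{survey}
D. Manna and V. Moll,
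\emph{Landen survey},
in Probability, Geometry and Integrable Systems, MSRI Publications
\textbf{55}; arXiv:0707.2500.

\bibitem{tw}
L. N. Trefethen and J. A. C. Weideman,
\emph{The exponentially convergent trapezoidal rule},
SIAM Review \textbf{56} (2014), 385--458.

\end{thebibliography}
\end{document}
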